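\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\let\eps\varepsilon
\let\phi\varphi
\let\subset\subseteq
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dev}{dev}

\title{Resilience for spanning tight trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that sparse random hypergraphs are resiliently universal for spanning tight trees. For fixed $k\ge3$, $\Delta$ and $\gamma>0$, and for $p\ge n^{-1+\gamma}$, asymptotically almost surely every spanning subgraph of $G^{(k)}(n,p)$ with minimum codegree at least $(\frac12+\gamma)pn$ contains every $n$-vertex tight tree of maximum degree at most $\Delta$. The constant $\frac12$ and the exponent $-1$ are best possible for each such tree. The proof uses an entropy argument in place of absorbers and hypergraph regularity.
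\end{abstract}
\maketitle

\section{Introduction}

Hamilton cycles and trees are the two basic spanning structures in graphs. Dirac~\cite{Dirac} proved that minimum degree $\frac n2$ forces a Hamilton cycle. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} proved that minimum degree $(\frac12+\gamma)n$ forces every spanning tree of bounded degree. In the random graph $G(n,p)$, Montgomery~\cite{Mont} showed that all these trees are present asymptotically almost surely (a.a.s.) once $p\ge C\log n/n$.

The study of \emph{resilience}, made systematic by Sudakov and Vu~\cite{SV}, asks for both kinds of statement at once: does every subgraph of $G(n,p)$ with minimum degree $(\frac12+\gamma)pn$ contain the structure? Lee and Sudakov~\cite{LS} proved this for Hamilton cycles when $p\ge C\log n/n$, and Balogh, Csaba and Samotij~\cite{BCS} proved a version for almost spanning trees. For spanning trees, the sparse bandwidth theorem~\cite{ABET} gives the statement when $p\ge C(\log n/n)^{1/\Delta}$.

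\medskip

We are concerned with $k$-uniform hypergraphs, or \emph{$k$-graphs}. A \emph{tight tree} is a $k$-graph built from one edge by repeatedly adding a new vertex $v$ and an edge $x\cup\{v\}$, where $x$ is a $(k-1)$-subset of an existing edge. Tight paths are the simplest examples. The \emph{degree} of a vertex is the number of edges containing it, and the \emph{minimum codegree} $\delta_{k-1}(G)$ is the least number of edges containing a $(k-1)$-set.

Both extremal theorems extend to this setting. Minimum codegree $(\frac12+\gamma)n$ forces a tight Hamilton cycle, by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. It also forces every spanning tight tree of bounded degree, by Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS}. Allen, Parczyk and Pfenninger~\cite{APP} transferred the first of these theorems to the binomial random $k$-graph $G^{(k)}(n,p)$ with $p\ge n^{-1+\gamma}$. We transfer the second, in the same range of $p$ and for all trees simultaneously.

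\begin{theorem}\label{thm:main}
Let $k\ge3$, $\Delta\ge1$ and $\gamma>0$ be fixed, and let $p\ge n^{-1+\gamma}$. Then $\Gamma=G^{(k)}(n,p)$ a.a.s.\ has the following property. Every spanning subgraph $G$ of $\Gamma$ with $\delta_{k-1}(G)\ge(\frac12+\gamma)pn$ contains every $n$-vertex tight tree of maximum degree at most $\Delta$.
\end{theorem}

The case $p=1$ is the theorem of~\cite{PSS} for $k\ge3$, which we do not use. The constant $\frac12$ is optimal for every tree, by a parity construction from~\cite{PSS}. Keep those edges of $\Gamma$ that meet a set $A$ in an even number of vertices. A tight tree is $k$-partite, and in this subgraph each of its classes lies inside $A$ or outside $A$. So some choice of $|A|=\frac n2+O(1)$ excludes the tree, while the codegrees are $(\frac12-o(1))pn$. The exponent $-1$ is optimal too, since for $p\le 1/n$ the expected number of copies of a given spanning tight tree in $\Gamma$ tends to zero.

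To our knowledge, this is the first resilience theorem for spanning tight trees in sparse random hypergraphs that goes beyond paths and cycles. Resilience has also been studied for perfect matchings~\cite{FH,FK} and for loose Hamilton cycles~\cite{AKLMS,PT}. Without deletions, Parczyk and Person~\cite{PP} showed that $G^{(k)}(n,p)$ contains all spanning $k$-graphs of maximum degree $\Delta$ when $p\ge C(\log n/n)^{1/\Delta}$. We expect Theorem~\ref{thm:main} to hold for $p\ge C\log n/n$, but our proof does not reach this range.

\subsection{Proof ideas and outline}

The difficulty is to cover the last few vertices. The reservoir of~\cite{APP} lets a tight path skip a vertex, which relies on the periodic shape of the path. The absorbers of~\cite{PSS} replace a vertex of degree $r$ by another vertex that shares the relevant $r$ edges of its link. There are only about $n^{k-r}(pn)^{2r}$ such configurations in $\Gamma$. For $r\ge2$ and $p$ close to $1/n$ this is far less than the number of edges, so we cannot count on finding any in $G$.

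Instead of building absorbers, we show that almost every partial embedding already behaves like one. We weight embeddings using a perfect fractional matching of $G$. A random greedy process (Lemma~\ref{lem:greedy}) gives a family of almost spanning embeddings whose total weight is nearly as large as it can be. If the tree has many leaves, Hall's theorem completes one of them. Otherwise we cut most of the tree into a bounded number of blocks. The Exchange Lemma (Lemma~\ref{lem:exchange}) says that in \emph{any} family of such large weight, a typical member can trade almost any vertex of a block for almost any later vertex, if we allow the block to be embedded afresh.

One trade per block is enough. The Repair Lemma (Lemma~\ref{lem:repair}) uses the expansion of $\Gamma$ to turn an arbitrary gap in the embedding into boundedly many trades, which avoid the exceptional vertices and use different blocks. Closing a gap costs only a factor $\exp(O(\log^4n))$ in weight. The new family is therefore still heavy, and we can repeat until no gap is left.

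Some of the ingredients have precedents. Random walks guided by a fractional matching appear in~\cite{CK}, and random walks are used to count tight cycles in~\cite{GGJKO}. The principle that nearly maximal entropy forces flexibility goes back to Johansson, Kahn and Vu~\cite{JKV}; see also~\cite{RCH}. Deducing mixing from the expansion of links is standard for high-dimensional expanders~\cite{KO}. The ranks in Section~\ref{sec:repair} are modelled on the good tuples of~\cite{APP}.

Section~\ref{sec:tools} collects the tools and states the three lemmas. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}, and Sections~\ref{sec:greedy}--\ref{sec:repair} prove the lemmas.

\section{Tools}\label{sec:tools}

\subsection{Notation}

We may assume that $\Delta\ge k$ and $\gamma<\frac1{10}$. Let $V=V(\Gamma)$ and $d=pn$. A \emph{tuple} is a set of $k-1$ vertices, and $N(x)$ is the set of vertices $v$ such that $x+v$ is an edge of $G$. Intervals are intervals of integers. Implicit constants depend only on $k$, $\Delta$ and $\gamma$, and all $o(\cdot)$ terms are uniform in $G$ and the tree. We write $\mathrm{plog}$ for a quantity bounded by a fixed power of $\log n$.

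We use Freedman's inequality~\cite{Freed}: if a martingale starts at $0$, has differences bounded by $R$ and has conditional variances summing to at most $\sigma^2$, then it ever reaches absolute value $t$ with probability at most $2\exp(-t^2/(2\sigma^2+2Rt/3))$. The same bound, with an extra factor $n$, holds for the norm of a sum of independent centred symmetric $n\times n$ matrices $X_i$ with $\|X_i\|\le R$ and $\|\sum\EE X_i^2\|\le\sigma^2$~\cite{Tropp}. We also use Cheeger's inequality, Pinsker's inequality, and the chain rule and convexity for relative entropy.

\subsection{Tight trees}\label{sec:trees}

Let $T$ be an $n$-vertex tight tree of maximum degree at most $\Delta$. The \emph{parent} of an edge $x+v$, where $v$ is its new vertex, is the first edge in the construction that contains $x$. This makes the edges the nodes of a rooted tree of bounded degree, in which the edges containing a given vertex form a subtree. An edge without children is \emph{terminal}. We colour the vertices with $k$ colours so that every edge has one vertex of each colour, and we order each edge by colour. Thus a child differs from its parent in one coordinate.

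List the edges as $e_k,\dots,e_n$ in depth-first order, visiting children in increasing order of their number of descendants. Identify $V(T)$ with $[n]$, so that $e_k=[k]$ and $t$ is the new vertex of $e_t$ for $t>k$. Put $x_t=e_t-t$. By the choice of parents, if $e_r$ is the parent of $e_t$ and $r>k$, then $r\in x_t$.

Let $\partial_t$ be the set of vertices in $[t]$ that lie in some $e_r$ with $r>t$. Each of them lies in an edge among $e_k,\dots,e_t$ that has a child after $e_t$. Such an edge is $e_t$ or an ancestor of $e_t$, and the number of descendants at least halves when we pass to a child that is not the last one. So there are $O(\log n)$ such edges, and $|\partial_t|=O(\log n)$.

We call $t$ \emph{straight} if $e_{t+1}$ is the only child of $e_t$. The number of $t\ge k$ that are not straight is at most twice the number of terminal edges.

\subsection{Properties of the random hypergraph}

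The \emph{link} of a $(k-2)$-set $z$ is the graph on $V\setminus z$ formed by the pairs $uv$ for which $z+u+v$ is an edge.

\begin{lemma}\label{lem:random}
A.a.s.\ $\Gamma$ has the following properties.
\begin{enumerate}[label=\textup{($\Gamma$\arabic*)}]
\item\label{G1} Every tuple lies in $d\pm d^{2/3}$ edges.
\item\label{G2} The adjacency matrix $A$ of every link satisfies $\|A-pJ\|\le d^{2/3}$, where $J$ is the all-ones matrix.
\item\label{G3} For every set $\cX$ of tuples and every $S\subset V$, the number of pairs $(x,v)\in\cX\times S$ with $x+v\in E(\Gamma)$ is at most $(1+1/\log n)p|\cX||S|+(|\cX|+|S|)\log^4n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two properties follow from the scalar and matrix inequalities above. The count in~\ref{G3} is a sum of independent variables bounded by $k$, with mean at most $p|\cX||S|$. It exceeds the bound with probability $\exp(-\Omega(m\log^3n))$, where $m=|\cX|+|S|$, and there are at most $n^{km}$ choices for each $m$.
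\end{proof}

From now on $\Gamma$ satisfies \ref{G1}--\ref{G3}, and $G$ is as in Theorem~\ref{thm:main}. By~\ref{G3}, for each fixed $\eta>0$ and every $S\subset V$,
\begin{equation}\label{eq:few}
\text{at most $|S|d^{-2/3}$ tuples have $p|S|+\eta d$ or more neighbours in $S$.}
\end{equation}

\begin{lemma}\label{lem:link}
Let $z$ be a $(k-2)$-set, and let $A_1,A_2\subset V\setminus z$ have size at least $n/\log^8n$. Form a bipartite graph on disjoint copies of $A_1$ and $A_2$ by joining $u$ and $v$ when $z+u+v\in E(G)$. Call a vertex \emph{poor} if its degree is less than $(\frac12+\frac\gamma2)p$ times the size of the other side. Let $\mu$ spread mass $\frac12$ uniformly over each side. Then every function $F$ with median $a$ satisfies
\[
\int|F-a|\,d\mu=O\Big(\frac1{p|A_1||A_2|}\sum_{uv}|F(u)-F(v)|+\int_{\mathrm{poor}}|F-a|\,d\mu\Big),
\]
where the sum is over the edges of the bipartite graph.
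\end{lemma}

\begin{proof}
Let a vertex set $X$ have densities $\xi_1,\xi_2$ in the two sides, with $\xi=\xi_1+\xi_2\le1$. Let $\xi'$ be the corresponding sum for its poor vertices. By~\ref{G2}, $X$ spans at most $(\xi_1\xi_2+o(\xi))p|A_1||A_2|$ edges, and $2\xi_1\xi_2\le\xi/2$. Summing degrees, at least $(\gamma\xi/3-\xi')p|A_1||A_2|$ edges leave $X$. Apply this to the sets $\{F>t\}$ for $t>a$ and $\{F<t\}$ for $t<a$, and integrate over $t$.
\end{proof}

\subsection{Fractional matchings}

\begin{lemma}\label{lem:frac}
There is a probability distribution $\omega$ on $E(G)$ such that $\omega(e)=\Theta(n^{1-k}/d)$ for every edge $e$, and every vertex lies in the random edge with probability $k/n$.
\end{lemma}

\begin{proof}
The \emph{profile} of a distribution on $E(G)$ is the law of a random vertex of a random edge. The uniform distribution has a profile $\pi_0$ with entries at most $3/n$. Define $\pi$ by $0.01\pi_0(v)+0.99\pi(v)=1/n$, so that $0\le\pi(v)\le1.1/n$. It suffices to show that $\pi$ is the profile of a distribution with all probabilities at most $Cn^{1-k}/d$, for a suitable constant $C$. By convex separation, it is enough to find for every $y\in\mathbb R^V$ such a profile $\pi'$ with $\langle\pi',y\rangle\le\langle\pi,y\rangle$.

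After adding a constant to $y$, we have $y\le0$ on a set $S$ of size $\lceil n/2\rceil$ and $y\ge0$ elsewhere. By~\eqref{eq:few} applied to $V\setminus S$, all but $o(n)$ tuples have at least $\gamma d/2$ neighbours in $S$ in $G$. Choose such a tuple in $S$ uniformly, and then a uniform neighbour in $S$. As $k\ge3$, each vertex of $S$ lies in $\Omega(n)$ tuples in $S$, so the excluded ones are negligible. The resulting profile vanishes outside $S$, and on $S$ it is at least $(2\frac{k-1}k-o(1))/n>1.1/n$, as required.
\end{proof}

For a tuple $x$ put $\omega(x)=\sum_v\omega(x+v)=\Theta(n^{1-k})$, where $\omega$ is zero on non-edges. Define
\[
P(x,v)=\omega(x+v)/\omega(x),
\]
which is $\Theta(1/d)$ for $v\in N(x)$. Let $P'(x,\cdot)$ be the uniform distribution on $N(x)$. For $S\subset V$ let
\[
\err(x,S)=\max\big\{\big|P(x,S)-|S|/n\big|,\ \big|P'(x,S)-|S|/n\big|\big\},
\]
and let $\dev(S)$ be the average of $\err(x,S)$ over all tuples. The function $\dev$ is invariant under complements and subadditive on disjoint unions. It changes by $O(1/n)$ when one vertex is added or removed. We call $W\subset V$ \emph{$\eta$-typical} if $|W|\ge n/\log^7n$ and $\err(x,W)\le\eta|W|/n$ for every tuple $x$.

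\subsection{Connecting lemma}

A \emph{step in direction $i$} from an ordered edge keeps the tuple $x$ formed by all but its $i$th vertex, and draws a new $i$th vertex. In a \emph{$\Gamma$-walk} the new vertex is a uniform neighbour of $x$ in $\Gamma$. In a \emph{$W$-walk} it has law $P(x,\cdot)$ conditioned on $W$. A \emph{pattern} is a sequence of directions in which any $\Delta$ consecutive terms include all $k$ directions. The coordinates changed along a descending path of edges of $T$ form a pattern, since otherwise some vertex would have degree above $\Delta$.

Let $\omega_W$ be the law of a uniformly ordered $\omega$-random edge, conditioned to lie in $W$. Each step of a $W$-walk is reversible with respect to $\omega_W$.

\begin{lemma}\label{lem:mix}
There are constants $c>0$ and $m_0\ge\Delta$ such that the following hold for every pattern of length $m\ge m_0$ and every starting edge.
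\begin{enumerate}[label=\textup{(\alph*)}]
\item The $\Gamma$-walk ends at any given ordered edge with probability $O(n^{1-k}/d)$.
\item If $W$ is $\frac\gamma{10}$-typical, $q=|W|/n$ and $m\ge2m_0$, then the $W$-walk ends at any given ordered edge $e'$ of $G[W]$ with probability $\big(1\pm O(q^{-2m_0}(1-c)^m)\big)\omega_W(e')$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $L^2(\omega_W)$, a step in direction $i$ acts as the conditional expectation $Q_i$ given the other coordinates. Let $Q_{ij}$ be the conditional expectation given all coordinates except $i$ and $j$. In the links of $G[W]$ all degrees are $\Theta(p|W|)$ and no vertex is poor. So Lemma~\ref{lem:link} and Cheeger's inequality give these links, weighted by $\omega$, a spectral gap bounded away from zero. Hence $\|Q_1f-Q_{1j}f\|=O(\|Q_1f-Q_jf\|)$ for every $f$ and every $j\ge2$.

Now $Q_1f$ is a function of $k-1$ distinct vertices of $W$, whose law is uniform up to a constant factor. Passing between two random such sequences one coordinate at a time, we obtain
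\[
\|f-\EE f\|=O\Big(\|f-Q_1f\|+\sum_{j\ge2}\|Q_1f-Q_{1j}f\|\Big)=O\Big(\sum_i\|f-Q_if\|\Big).
\]
Let $M$ be the product of $\Delta$ consecutive projections along a pattern. If $\EE f=0$, $\|f\|=1$ and $\|Mf\|^2\ge1-\eps$, then each projection moves the vector by at most $\sqrt\eps$. Thus $\|f-Q_if\|=O(\sqrt\eps)$ for all $i$, which forces $\eps=\Omega(1)$. So $M$ has norm at most $1-\Omega(1)$ on functions of mean zero.

The same argument applies to $\Gamma$ with uniform weights. There \ref{G1} and~\ref{G2} also give $\|Q_iQ_j-Q_{ij}\|=O(d^{-1/3})$. So the projections commute up to this error, and $\|M^2-M\|=O(d^{-1/3})$. On functions of mean zero we get $\|M\|\le\|M\|^2+O(d^{-1/3})$, and hence $\|M\|=O(d^{-1/3})$. As there are at most $n^k$ ordered edges, (a) holds with $m_0=\Delta\lceil4k/\gamma\rceil$.

Each transition probability of a $W$-walk is $O(1/q)$ times that of a $\Gamma$-walk. By (a), after $m_0$ steps the $W$-walk has density $O(q^{-m_0})$ with respect to $\omega_W$. Apply this to the first $m_0$ steps and to the reversal of the last $m_0$ steps, and use the contraction in between. This gives (b).
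\end{proof}

A vertex of a walk is \emph{free} if it is inserted at one step and removed at a later step.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
Let $W$ be $\frac\gamma{10}$-typical. Let $m\ge2m_0$ be such that the factor in Lemma~\ref{lem:mix}(b) lies in $[\frac12,2]$ for all patterns of length at least $m$. Run a $W$-walk from $e$ along a pattern of length at least $3m$, and condition it to end at an ordered edge $e'$ of $G[W]$. Then for any two free vertices there are an initial and a final segment of the walk with the following properties. Each of the two vertices is inserted in the initial segment or removed in the final segment. The joint law of the segments is at most $4$ times that of two independent $W$-walks, run forwards from $e$ and backwards from $e'$.
\end{lemma}

\begin{proof}
Among three disjoint intervals of $m$ steps, one contains neither of the two insertions. Take the segments before and after this interval. Crossing the interval to a given edge $e''$ has probability at most $2\omega_W(e'')$. By reversibility, $\omega_W(e'')$ times the probability of a final segment from $e''$ to $e'$ equals $\omega_W(e')$ times the probability of its reversal. Finally, the event on which we condition has probability at least $\omega_W(e')/2$.
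\end{proof}

For $W=V$ we may take $m$ to be a constant, which we call $m_1$.

\subsection{Almost spanning embeddings}

Given a set $\Phi\subset(k,n]$ of \emph{phantom} vertices, a \emph{$\Phi$-embedding} is a map $\phi:[n]\to V$ that sends edges of $T$ to edges of $G$ and is injective on $[n]\setminus\Phi$. We write $W_t=V\setminus\phi([t]\setminus\Phi)$, and call the $|\Phi|$ vertices of $W_n$ \emph{holes}. The \emph{weight} of $\phi$ is
\[
\wt(\phi)=\omega_V(\phi(e_k))\prod_{t>k}P(\phi(x_t),\phi(t)),
\]
and the weight of a family is the sum of the weights of its members. Let $h=\lfloor n/\log^6n\rfloor$.

\begin{lemma}\label{lem:greedy}
Let $\Phi,A\subset(k,n]$ with $h/2\le|\Phi|\le h\le|A|$. There is a family of $\Phi$-embeddings of weight at least $e^{-n-o(n)}$, each of which satisfies the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The set $W_t$ is $o(1)$-typical for all $k\le t\le n$.
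\item For every tuple $x$ and every vertex $v$, both $\sum_{t\in A}P(x,\phi(t))$ and $\sum_{t\in A}P(\phi(x_t),v)$ are at least $(1-o(1))|A|/n$.
\end{enumerate}
\end{lemma}

\subsection{Exchanges and repairs}\label{sec:setup}

In this subsection $T$ has at most $n/\log^5n$ terminal edges. Put
\[
D=\lceil2/\gamma\rceil,\qquad L=6m_1+2D,\qquad b=L^2(2D)^{D+1}.
\]
Choose a constant $\beta>0$ that is small in terms of $k$, $\gamma$ and $L$, and then an integer $B\ge b/\beta$. Divide $(k,n]$ into consecutive \emph{blocks} $I_j=(a_j,a_{j+1}]$, where $I_1,\dots,I_B$ have size $(1-\beta)n/B+O(1)$ and $I_{B+1}$ has size $\beta n+O(1)$. For $t\in I_j$ write $U_t(\phi)=\phi((a_j,t])$.

A \emph{slot} is an interval $[a,a+L)$ of straight vertices. Its \emph{roots} are $x_a$ and $x_{a+L}$, and its \emph{interior} is $[a,a+L)\setminus x_{a+L}$. The interior has $L'=L-k+1$ vertices, and these lie in no edges other than $e_a,\dots,e_{a+L-1}$. Fix $M=\lfloor\beta n/2L\rfloor$ disjoint slots in $I_{B+1}$; from now on we consider only these. No root meets an interior.

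Select and number $i^*=\lfloor h/L'\rfloor$ of the slots. For $0\le i\le i^*$ let $\Phi_i$ be the union of the interiors of those numbered above $i$. Given $\eps_0=o(1)$ and a large constant $C_0$, let $\cF_i$ be the family of all $\Phi_i$-embeddings $\phi$ such that
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\dev(U_t(\phi))\le\eps_0+C_0i/n$ for all $t>k$, and
\item\label{F2} there is a collection of at most $M/2+bi$ non-phantom slots such that the image $R$ of their interiors satisfies $P(x,R)\ge\beta/10$ for every tuple $x$.
\end{enumerate}

We need to keep track of the weight of all ways to embed the start of a block afresh. For $j\le B$, $s\in[a_j,a_{j+1})$ and $\phi\in\cF_i$, let
\[
g_s(\phi)=\sum_\psi\ \prod_{a_j<r\le s}P(\psi(x_r),\psi(r)).
\]
The sum is over the maps $\psi$ on $\partial_{a_j}\cup(a_j,s]$ that agree with $\phi$ on $\partial_{a_j}\cup\partial_s$, map $(a_j,s]$ onto $\phi((a_j,s])$, and satisfy~\ref{F1} for $t\in(a_j,s]$. This sum can only increase with $i$.

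Let $\ell=\lceil\log^3n\rceil$. Cut each of $I_1,\dots,I_B$ into intervals $(s,s+\ell]$, ignoring a short remainder, and call such an interval a \emph{window} if all its members are straight. Let $t$ lie in a window $(s,s+\ell]\subset I_j$, and let $\phi\in\cF_i$. A pair $(u,w)\in U_t(\phi)\times W_t$ is \emph{exchangeable at $t$} if there is a \emph{witness} $\phi'\in\cF_i$ such that
\[
\phi'=\phi\text{ on }\partial_{a_j}\cup\partial_t,\qquad U_t(\phi')=U_t(\phi)-u+w,\qquad g_s(\phi')\ge g_s(\phi)/e.
\]

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Suppose that $\wt(\cF_i)\ge e^{-n-o(n)}$, and let $j\le B$. There is a vertex $t$, lying in a window and among the last $\beta|I_j|$ vertices of $I_j$, with the following property. For all $\phi\in\cF_i$ outside a subfamily of weight $o(\wt(\cF_i))$, all but $o(n^2)$ pairs in $U_t(\phi)\times W_t$ are exchangeable at $t$.
\end{lemma}

\begin{lemma}[Repair Lemma]\label{lem:repair}
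Let $i<i^*$ and $\phi\in\cF_i$. Let $S_1,\dots,S_{B-b}$ be disjoint subsets of $\phi([a_{B+1}])$, each of size at most $n/B$ and of total size at least $(1-4\beta)n$. Let $X\subset V$ have size $o(n)$. Then there is a map $\psi$ sending edges of $T$ to edges of $G$ such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\psi$ differs from $\phi$ only in the interiors of at most $b$ slots. It is injective on $I_{B+1}\setminus\Phi_{i+1}$, and it satisfies~\ref{F2} for $i+1$.
\item For some $r\le b$, the set $\psi(I_{B+1}\setminus\Phi_{i+1})$ arises from $\phi(I_{B+1}\setminus\Phi_i)$ by adding $L'$ holes, adding vertices $u_1,\dots,u_r$ from distinct sets $S_j$, and removing vertices $w_1,\dots,w_r\notin X$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
Let $\Gamma$ satisfy \ref{G1}--\ref{G3}, and fix $G$ and $T$. We distinguish two cases.

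\smallskip
\textbf{Many terminal edges.} Suppose that $T$ has more than $n/\log^5n$ terminal edges. Choose $h$ terminal edges $e_t$ with distinct tuples $x_t$, and let $A=\Phi$ be the set of their new vertices. These vertices have degree one. Take $\phi$ from Lemma~\ref{lem:greedy}, and let $W$ be its set of $h$ holes. Join $t\in A$ to $v\in W$ if $v\in N(\phi(x_t))$. A perfect matching in this bipartite graph gives an embedding of $T$.

Give the edge $tv$ the mass $\frac nhP(\phi(x_t),v)=\Theta(1/ph)$. By Lemma~\ref{lem:greedy}, every $t\in A$ has degree at least $(\frac12+\frac\gamma2)ph$ and total mass $1\pm o(1)$, and every $v\in W$ has total mass at least $1-o(1)$. If Hall's condition fails, there are partitions $A=A'\cup A''$ and $W=W'\cup W''$ with no edges between $A'$ and $W'$, such that $|W''|=|A'|-1$ and $|A''|=|W'|-1$.

All edges at $A'$ go to $W''$, so~\ref{G3} gives $|W''|>h/2$. All edges at $W'$ go to $A''$, and each vertex of $W'$ has degree $\Omega(ph)$, so~\ref{G3} gives $|A''|=\Omega(h)$. The mass between $A''$ and $W''$ is at most $(1+o(1))|A''|-(1-o(1))|W'|=o(h)$. Hence all but $o(ph^2)$ of the edges at $A''$ go to $W'$, and~\ref{G3} gives $|W'|>h/2$. This is a contradiction.

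\smallskip
\textbf{Few terminal edges.} Otherwise we use the notation of Section~\ref{sec:setup}. Apply Lemma~\ref{lem:greedy} with $\Phi=\Phi_0$, and with $A$ the union of the interiors of $\lfloor M/2\rfloor$ non-phantom slots. For a suitable $\eps_0=o(1)$, part (a) implies~\ref{F1}. Since $|A|\ge\beta n/9$, part (b) implies~\ref{F2}. So $\wt(\cF_0)\ge e^{-n-o(n)}$. We will show that, as long as $\wt(\cF_i)\ge e^{-n-o(n)}$,
\begin{equation}\label{eq:round}
\wt(\cF_{i+1})\ge n^{-O(\ell)}\wt(\cF_i).
\end{equation}
As $i^*\ell\log n=O(n/\log^2n)$, the hypothesis then persists for all $i\le i^*$. Thus $\cF_{i^*}$ is non-empty, and its members are embeddings of $T$.

For each $j\le B$, take $t_j$ from Lemma~\ref{lem:exchange}, and let $(s_j,s_j+\ell]$ be its window. Call $\phi\in\cF_i$ \emph{flexible} if the conclusion of that lemma holds for every $j$. The flexible members carry at least half of the weight. We first turn a flexible $\phi$ into some $\phi^*\in\cF_{i+1}$.

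Call the last $b$ of the blocks $I_1,\dots,I_B$ \emph{relays}. For $j\le B-b$, let $S_j$ consist of those $u\in U_{t_j}$ such that, for each relay $I_{j'}$, the pair $(u,u')$ is exchangeable at $t_j$ for more than half of all $u'\in U_{t_{j'}}$. Let $X$ consist of those $w\in\phi(I_{B+1}\setminus\Phi_i)$ such that, for some relay $I_{j'}$, the pair $(u',w)$ is exchangeable at $t_{j'}$ for at most half of all $u'\in U_{t_{j'}}$. Since $\phi$ is flexible, $|X|=o(n)$ and $|S_j|=|U_{t_j}|-o(n)$. So Lemma~\ref{lem:repair} applies, and gives $\psi$ and pairs $(u_1,w_1),\dots,(u_r,w_r)$.

Assign a different relay to each pair. Suppose that $(u,w)$ has relay $I_{j'}$ and that $u\in S_j$. Then there is $u'\in U_{t_{j'}}$ such that $(u,u')$ is exchangeable at $t_j$ and $(u',w)$ is exchangeable at $t_{j'}$. Replace $\psi$ on $(a_j,t_j]$ and on $(a_{j'},t_{j'}]$ by the two witnesses. Let $\phi^*$ be the result of doing this for all $r$ pairs.

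Each block is changed at most once. The edges $e_t$ with $t\in(a_j,t_j]$ lie in $\partial_{a_j}\cup(a_j,t_j]$, and all other edges meet $(a_j,t_j]$ only in $\partial_{t_j}$. In particular no replacement alters the values on any $\partial_{a_j}$, and $\phi^*$ sends edges to edges. The blocks $I_1,\dots,I_B$ have released the vertices $u_1,\dots,u_r$ and taken in $w_1,\dots,w_r$, so $\phi^*$ is a $\Phi_{i+1}$-embedding. Each set $U_t(\phi^*)$ either comes from a witness or differs from $U_t(\phi)$ in $O(1)$ vertices. Hence $\phi^*\in\cF_{i+1}$ if $C_0$ is large enough.

It remains to compare weights. The \emph{skeleton} of $\phi$ consists of the sets $\phi((a_j,s_j])$ for $j\le B$, together with the restriction of $\phi$ to the complement of $\bigcup_{j\le B}\big((a_j,s_j]\setminus\partial_{s_j}\big)$. Given the skeleton, the remaining values can be chosen independently in different blocks. So the members of $\cF_i$ with the same skeleton as $\phi$ have total weight
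\begin{equation}\label{eq:class}
\prod_{j\le B}g_{s_j}(\phi)\cdot\omega_V(\phi(e_k))\prod_tP(\phi(x_t),\phi(t)),
\end{equation}
where the last product is over those $t>k$ that lie in none of the intervals $(a_j,s_j]$.

For each skeleton that has a flexible member, choose one such member $\phi$ and form $\phi^*$. The skeletons of $\phi$ and $\phi^*$ differ in $O(\ell)$ values and $O(\ell)$ elements of the sets. So each new skeleton arises at most $n^{O(\ell)}$ times. In~\eqref{eq:class}, each factor $g_{s_j}$ decreases by at most a factor $e$, and only $O(\ell)$ other factors change, each by a factor $n^{O(1)}$. This proves~\eqref{eq:round}.
\end{proof}

\section{Embedding almost all of the tree}\label{sec:greedy}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Choose $\phi(e_k)$ with law $\omega_V$. For $t=k+1,\dots,n$, choose $\phi(t)$ with law $P(\phi(x_t),\cdot)$ conditioned on $W_{t-1}$. We show that (a) and (b) hold a.a.s. This is enough, because an outcome satisfying (a) has weight equal to its probability times
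\[
\prod_{t>k}P(\phi(x_t),W_{t-1})\ge\prod_{t>k}(1-o(1))\frac{n-t+1}n=e^{-n-o(n)}.
\]

Let $C$ be a large constant, and put $\eta_0=(\log n)^{-7C}$ and $\eta(q)=\eta_0q^{-C}$. Write $q_t=|W_t|/n$. Since $q_t\ge h/2n$, we always have $\eta(q_t)=o(1)$. Divide $(k,n]$ into consecutive \emph{batches} of $\lambda=\lfloor d^{1/10}\rfloor$ vertices, the last one possibly shorter. Stop the process if, at the end of a batch, $W_t$ is not $\eta(q_t)$-typical. Until then every $W_t$ is $2\eta(q_t)$-typical.

Choose $m=O(\log\log n)$ so that the relative error in Lemma~\ref{lem:mix}(b) is at most $\eta_0$ for all patterns of length at least $m$. Call $t$ \emph{early} unless the $3m$th ancestor of $e_t$ exists and is added in the same batch as $e_t$. By Section~\ref{sec:trees}, only $O(\log n)$ edges of a batch have their parent outside it. So each batch contains at most $\mathrm{plog}$ early vertices.

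\smallskip
\textbf{Vertices that are not early.} Let $t$ be such a vertex, and condition on the process up to the embedding of the $3m$th ancestor of $e_t$. Let $W$ be the current unused set, and put $q=|W|/n$ and $\eta=2\eta(q)$. Compare the images of the $3m$ edges leading to $e_t$ with a $W$-walk.

At most $\lambda$ vertices are removed from $W$ in the meantime. So each outcome has probability at most $1+O(\lambda m/qd)$ times its probability for the walk. If its new vertices are distinct, its probability is also at least $1-O(\lambda m/qd)$ times that for the walk, since each intervening step takes one of these vertices with probability $O(m/qd)$. By Lemma~\ref{lem:connect}, the walk conditioned on its last edge has distinct new vertices with probability $1-O(m^2/qd)$. Hence, for every ordered edge $e'$ of $G[W]$,
\begin{equation}\label{eq:pointwise}
\Pr[\phi(e_t)=e']=(1\pm2\eta_0)\,\omega_W(e').
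\end{equation}

Under $\omega_V$, each coordinate is uniform on $V$. Given all the other coordinates, it lies in $W$ with probability $(1\pm\eta)q$. Applying this one coordinate at a time, we find that each coordinate of $\omega_W$ is uniform on $W$ up to a factor $1\pm O(\eta)$. In the same way, if $y$ is the tuple formed by $k-1$ given coordinates of $\omega_W$, then for each $v\in V$,
\[
\EE P(y,v)=(1\pm O(\eta))\,q^{1-k}\,\omega_V\big(\{v\}\times W^{k-1}\big)=(1\pm O(\eta))/n.
\]
By~\eqref{eq:pointwise} and the typicality of $W$, it follows that for all $x$ and $v$,
\begin{equation}\label{eq:means}
\EE P(x,\phi(t)),\quad\EE P'(x,\phi(t)),\quad\EE P(\phi(x_t),v)\ =\ (1\pm C'\eta)/n,
\end{equation}
where $C'$ depends only on $k$.

Each of these three random variables is $O(1/d)$. Sum one of them over the vertices of a fixed set that are not early, batch by batch, and subtract the conditional mean of each batch. This gives a martingale with differences $O(\lambda/d)$ and total conditional variance $O(\lambda/d)$. By Freedman's inequality and a union bound over $x$ and $v$, a.a.s.\ all these martingales for the sets $A$ and $(k,n]\setminus\Phi$ stay below $d^{-1/3}$ in absolute value. Since only $o(h)$ vertices are early, (b) follows provided that the process does not stop.

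\smallskip
\textbf{Early vertices.} Discard the $O(1)$ edges that have no $m_0$th ancestor. Split the other early vertices into $O(1)$ classes, so that within a class the paths from the edges $e_t$ to their $m_0$th ancestors are disjoint. Each step of the process has transition probabilities at most $\mathrm{plog}$ times those of a $\Gamma$-walk. By Lemma~\ref{lem:mix}(a), from any starting edge, $m_0$ steps of a $\Gamma$-walk put a given coordinate in $N(x)$ with probability $O(p)$.

This bound is uniform in the starting edge, and disjoint paths use different steps of the process. So $r$ given vertices of one class are all mapped into $N(x)$ with probability at most $(p\cdot\mathrm{plog})^r$. There are at most $(n/\lambda)\,\mathrm{plog}$ early vertices. A union bound with $r=\lceil d^{0.92}\rceil$ shows that a.a.s., for every $x$, only $O(d^{0.92})$ early vertices are mapped into $N(x)$.

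\smallskip
\textbf{The process does not stop.} Combining these estimates with~\eqref{eq:means}, at the end of each batch we have, for every $x$,
\[
\err(x,W_t)\le3C'\int_{q_t}^1\eta(q)\,dq+O(d^{-0.08})\le\frac{3C'}{C-1}\,\eta(q_t)q_t+O(d^{-0.08}).
\]
This is less than $\eta(q_t)q_t$ if $C>6C'+1$. Hence a.a.s.\ the process does not stop, and (a) holds.
\end{proof}

\section{Proof of exchange lemma}\label{sec:exchange}

Choose $\phi\in\cF_i$ at random with probability proportional to its weight. The lower bound on $\wt(\cF_i)$ will force the steps of $\phi$ to be almost as random as possible, both forwards and backwards in time. The expansion of the links then shows that the set $U_t$ says almost nothing about the tuple at which the embedding continues. Exchanges follow from this.

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Write $y_t=\phi(x_{t+1})$, $q_t=|W_t|/n$ and $\rho_t=|U_t|/n$. By~\ref{F1}, both $\dev(U_t)$ and $\dev(W_t)$ are always $o(1)$. In this proof, \emph{almost all} means all but $o(n)$. For $t>k$ let
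\[
\alpha_t=\EE\log\frac{\Pr[\phi(t)\mid\phi(1),\dots,\phi(t-1)]}{P(y_{t-1},\phi(t))}\ \ge0.
\]
By the chain rule,
\begin{equation}\label{eq:total}
\sum_t\alpha_t\le-\log\wt(\cF_i)\le n+o(n).
\end{equation}

Let $\zeta$ tend to zero sufficiently slowly. At time $t$, call a tuple $x$ \emph{deviant} if $\err(x,U_t)>\zeta$ or $\err(x,W_t)>\zeta$. Call it \emph{exceptional} if it is deviant or contains a $(k-2)$-set that lies in more than $\zeta n$ deviant tuples.

\begin{claim}\label{cl:exc}
For almost all $t$, with probability $1-o(1)$ neither $y_t$ nor $y_{t+1}$ is exceptional at time $t$.
\end{claim}

\begin{proof}
For almost all $t$, the vertices $t-m_1,\dots,t+1$ are straight and lie in one block. The sets $U_t$ and $W_t$ then differ from $U_{t-m_1}$ and $W_{t-m_1}$ in at most $m_1$ vertices, which changes $\err$ by $O(1/d)$. By Markov's inequality, all exceptional tuples therefore lie in a set $\cE$ of $o(n^{k-1})$ tuples that is determined by $\phi(1),\dots,\phi(t-m_1)$.

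If $\phi$ continued as a $V$-walk, then by Lemma~\ref{lem:mix} one of $y_t,y_{t+1}$ would lie in $\cE$ with probability at most some $\xi=o(1)$. The expected relative entropy of the true continuation with respect to this walk is $\alpha=\alpha_{t-m_1+1}+\dots+\alpha_{t+1}$. So the true probability is at most $(\alpha+\log2)/\log(1/\xi)$. By~\eqref{eq:total}, $\alpha\le\sqrt{\log(1/\xi)}$ for almost all $t$.
\end{proof}

\textbf{Forward steps.} If $t+1$ is not phantom, then $\phi(t+1)\in W_t$. Hence
\[
\alpha_{t+1}=\kappa_t-\EE\log P(y_t,W_t),
\]
where $\kappa_t\ge0$ is the expected relative entropy of $\phi(t+1)$, given the past, with respect to $P(y_t,\cdot)$ conditioned on $W_t$. By Claim~\ref{cl:exc} and Jensen's inequality, $\alpha_{t+1}\ge\kappa_t-\log(q_t+o(1))$ for almost all $t$. Now $q_t=1-t/n+o(1)$ and $-\int_0^1\log q\,dq=1$, so the logarithmic terms already account for $n-o(n)$ in~\eqref{eq:total}. It follows that $\kappa_t=o(1)$ for almost all $t$, and that
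\begin{equation}\label{eq:block}
\sum_{t\in I_j}\alpha_t\le\sum_{t\in I_j}\log(1/q_{t-1})+o(n).
\end{equation}

\textbf{Backward steps.} For a window $(s,s+\ell]$ in $I_j$, let
\[
Z=\big(\phi|_{[a_j]},\ \phi|_{\partial_s},\ \lfloor\log g_s(\phi)\rfloor\big).
\]
This is a function of $\phi|_{[s]}$. Its last entry takes $O(n\log n)$ values, so its entropy given $\phi|_{[a_j]}$ is $O(\log^2n)$. Call $t$ \emph{inner} if $s+\Delta\le t<s+\ell$ for some window. All but $O(n/\log^2n)$ vertices of $I_j$ are inner.

For inner $t$, define the \emph{state} $\sigma_t=(U_t,y_t)$, with $y_t$ ordered by colour. We have $y_t\subset U_t$, and $y_{t+1}=y_t+v-u$, where $v=\phi(t+1)$ and $u\in y_t$. The pairs $(\sigma_t,v)$ and $(\sigma_{t+1},u)$ determine each other. Put
\[
K_t=\EE\log\frac{\Pr[\sigma_t\mid Z]}{\omega(y_t)}\qquad\text{and}\qquad\bar\alpha_t=\EE\log\frac{\Pr[u\mid\sigma_{t+1},Z]}{P(y_{t+1},u)}\ \ge0.
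\]
Since $\omega(y_t)P(y_t,v)=\omega(y_{t+1})P(y_{t+1},u)$, we have
\[
K_{t+1}+\bar\alpha_t=K_t+\EE\log\frac{\Pr[v\mid\sigma_t,Z]}{P(y_t,v)}\le K_t+\alpha_{t+1},
\]
where the inequality holds by convexity.

Let $H_t$ be the entropy of $U_t$ given $\phi|_{[a_j]}$. Then $K_t=-H_t\pm O(\log^2n)$ and $|H_{t+1}-H_t|\le\log n$. Sum the last display within each window, and then over the at most $n/\ell$ windows. With~\eqref{eq:block} this gives
\[
\sum_{t\text{ inner}}\bar\alpha_t\le\sum_{t\in I_j}\log\frac1{q_{t-1}}+\log\binom{n-a_j}{|I_j|}+o(n)=\sum_{t\in I_j}\log\frac1{\rho_t}+o(n).
\]
On the other hand, $u\in U_t$, and $U_t$ is determined by $\sigma_{t+1}$. So $\bar\alpha_t=\bar\kappa_t-\EE\log P(y_{t+1},U_t)$, where $\bar\kappa_t\ge0$ is the expected relative entropy of $u$, given $(\sigma_{t+1},Z)$, with respect to $P(y_{t+1},\cdot)$ conditioned on $U_t$. As before, Claim~\ref{cl:exc} shows that $\bar\kappa_t=o(1)$ for almost all inner $t$.

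We can now fix $t$ among the last $\beta|I_j|$ vertices of $I_j$ such that $t,\dots,t+\Delta+1$ are inner vertices of one window, and such that Claim~\ref{cl:exc} and $\kappa_r,\bar\kappa_r=o(1)$ hold at each time $r\in[t,t+\Delta]$. For these $r$, both $q_r$ and $\rho_r$ are bounded away from zero.

\smallskip
\textbf{From edges to all $k$-sets.} Given $Z$, let $V_0=V\setminus\phi([a_j])$. By a \emph{state at level $r$} we now mean any pair $(U,y)$, where $U\subset V_0$ has size $r-a_j$ and $y$ is an ordered tuple in $U$. A \emph{transition} leads from $(U,z+u)$ at level $r$ to $(U+v,z+v)$ at level $r+1$. Here $v\in V_0\setminus U$, the coordinates of $u$ and $v$ are prescribed by $T$, and $z+u+v$ need not be an edge. Put $f_r(U,y)=\Pr[\sigma_r=(U,y)\mid Z]/\omega(y)$.

Apply Pinsker's inequality to $\kappa_r$, using convexity to condition only on $(\sigma_r,Z)$, and also to $\bar\kappa_r$. This gives two approximations to the law of the transition from $\sigma_r$ to $\sigma_{r+1}$. By Claim~\ref{cl:exc}, we may replace their normalising factors $P(y_r,W_r)$ and $P(y_{r+1},U_r)$ by $q_r$ and $\rho_r$. Comparing the two approximations, we obtain
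\begin{equation}\label{eq:sparse}
\EE_Z\sum_{U,z,u,v}\omega(z+u+v)\left|\frac{f_r(U,z+u)}{q_r}-\frac{f_{r+1}(U+v,z+v)}{\rho_r}\right|=o(1).
\end{equation}

For fixed $Z$, $U$ and $z$, the two fractions define a function $F$ on $A_1=U\setminus z$ and $A_2=V_0\setminus U$. We apply Lemma~\ref{lem:link} to $F$. If a vertex $w$ is poor, then $z+w$ is deviant. Also, the median of $F$ is at most twice its mean.

If $z$ lies in at most $\zeta n$ deviant tuples, then the error term of Lemma~\ref{lem:link} is at most the integral of $F$ over the deviant tuples plus $O(\zeta)\int F\,d\mu$. Otherwise every tuple containing $z$ is exceptional, and the error term is $O(\int F\,d\mu)$. Multiply by $n^{2-k}$, sum over $U$ and $z$, and average over $Z$. The error terms then total
\[
O\big(\zeta+\Pr[\text{$y_r$ or $y_{r+1}$ is exceptional at time $r$}]\big)=o(1).
\]
As $\omega=\Theta(n^{-k}/p)$ on edges, we conclude that~\eqref{eq:sparse} remains true when $\omega(z+u+v)$ is replaced by $n^{-k}$ for \emph{all} transitions.

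Let $N_r$ be the number of states at level $r$, and put $F_r=N_rn^{1-k}f_r$. Up to a constant factor, $F_r$ is the density of $\sigma_r$ given $Z$ with respect to the uniform distribution. There are $N_rq_rn$ transitions from level $r$, and $N_{r+1}/N_r=(1+o(1))q_r/\rho_r$. So we have shown that a uniformly random transition $\sigma\to\sigma'$ from level $r$ satisfies
\begin{equation}\label{eq:dense}
\EE\,|F_r(\sigma)-F_{r+1}(\sigma')|=o(1),
\end{equation}
where the expectation is also over $Z$.

\smallskip
\textbf{Exchanging two vertices.} Choose uniformly a state $\sigma=(U,y)$ at level $t$, a vertex $u\in U\setminus y$, and distinct vertices $w,v_1,\dots,v_\Delta\in V_0\setminus U$. Put $\sigma^*=(U-u+w,y)$. From $\sigma$, make transitions by adding $w,v_1,\dots,v_\Delta$ in turn. From $\sigma^*$, make transitions by adding $u,v_1,\dots,v_\Delta$. The two sequences end in the same state, because the final sets agree and the final tuple consists of vertices among $v_1,\dots,v_\Delta$.

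By symmetry, each of these $2\Delta+2$ transitions is uniformly distributed on its level. So~\eqref{eq:dense} gives $\EE|F_t(\sigma)-F_t(\sigma^*)|=o(1)$. In particular, the expectation of $F_t(\sigma)$ over the event $F_t(\sigma^*)=0$ is $o(1)$.

Thus, for random $\phi$ and a uniform pair $(u,w)\in U_t\times W_t$, with probability $1-o(1)$ some $\phi'\in\cF_i$ has the same value of $Z$ as $\phi$ and has state $(U_t-u+w,y_t)$. Since the window is straight, $\partial_t\subset\partial_s\cup x_{t+1}$. So $\phi'$ is a witness for $(u,w)$, and the lemma follows by Markov's inequality.
\end{proof}

\section{Proof of repair lemma}\label{sec:repair}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Call the sets $S_j$ \emph{parts}, and let $S$ be their union. Call a tuple $x$ \emph{weak} if $P(x,V\setminus S)>C_1\beta$, or if $P(x,S_j)>C_1/B$ for some $j$. By~\eqref{eq:few}, we can choose $C_1\ge1$, depending only on $k$ and $\gamma$, so that there are $o(n)$ weak tuples.

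Let $\cB_0$ be the set of tuples $x$ with the following property: for some ordering of $x$ and some sequence of at most $L+1$ directions, the $V$-walk whose first step keeps $x$ has probability more than $\beta$ of keeping a weak tuple at some step. In a walk started from $\omega_V$, every kept tuple is uniform up to a constant factor. So $|\cB_0|=o(n)$ by Markov's inequality.

\begin{claim}\label{cl:join}
Let $e_a,\dots,e_{a'-1}$ be at least $3m_1$ consecutive edges of a slot. Suppose that $x_a$ and $x_{a'}$ are mapped to tuples outside $\cB_0$. Then we can extend this map to these edges so that the remaining vertices go to distinct parts, avoiding any $b$ given parts.
\end{claim}

\begin{proof}
Extend the two tuples to ordered edges of $G$, and join these by a conditioned $V$-walk whose directions are the colours of $a,\dots,a'$. Its free vertices are exactly the vertices to be mapped. Consider two of them. By Lemma~\ref{lem:connect}, the probability that one of them misses $S$ or lies in a forbidden part, or that both lie in the same part, is at most
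\[
4\big(2\beta+2C_1\beta+2(b+1)C_1/B\big)\le32C_1\beta.
\]
There are fewer than $L^2$ pairs, and $32C_1\beta L^2<1$ by the choice of $\beta$.
\end{proof}

\textbf{Ranks.} Let $R$ be as in~\ref{F2}. Every tuple has at least $cd$ neighbours in $R$, for some constant $c>0$. Each $v\in R$ is the image of an interior vertex of a unique non-phantom slot, which we call \emph{the slot of $v$}. We identify the roots of slots with their images under $\phi$.

Given $\cB_r$ of size $o(n)$, say that $v\in N(x)\cap R$ is \emph{blocked for $x$} if some tuple in $x+v$ other than $x$ is in $\cB_r$, or if the slot of $v$ has a root in $\cB_r$. Let $\cB_{r+1}$ be the set of tuples for which at least $cd/2$ vertices are blocked. We claim that
\begin{equation}\label{eq:shrink}
|\cB_{r+1}|\le d^{-1/2}|\cB_r|.
\end{equation}

Only $O(|\cB_r|)$ vertices have a slot with a root in $\cB_r$. By~\eqref{eq:few}, only $O(|\cB_r|d^{-2/3})$ tuples have $cd/4$ neighbours among them. Every other tuple in $\cB_{r+1}$ can be written as $z+u$, where $u$ has at least $cd/4k$ neighbours in the link of $z$ that lie in $Y_z=\{v:z+v\in\cB_r\}$. Since $|Y_z|=o(n)$, property~\ref{G2} shows that there are $O(|Y_z|d^{-2/3})$ such vertices $u$. Summing over $z$ gives~\eqref{eq:shrink}.

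It follows that $\cB_D$ is empty. The \emph{rank} of a tuple $x$ is the least $r$ with $x\notin\cB_r$. If $x$ has positive rank, then there are at least $cd/2$ vertices $v\in N(x)\cap R$ such that the other tuples in $x+v$, and both roots of the slot of $v$, have smaller rank than $x$.

\smallskip
\textbf{Closing the gap.} To \emph{open} a slot is to erase the image of its interior. Begin by opening the phantom slot numbered $i+1$. As long as there is an open slot, embed its interior as follows.

Starting from either root, extend the embedding into the slot one vertex at a time. While the current end tuple $x$ has positive rank, choose a vertex $v$ as above whose slot has never been opened. Open the slot of $v$, and use $v$ as the next vertex. The new end tuple has smaller rank. After at most $D$ steps from each root, both end tuples have rank zero, and at least $L-2D\ge3m_1$ edges remain between them. Complete the slot by Claim~\ref{cl:join}, using only parts that have not been used before.

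Each slot opens at most $2D$ further slots, and the larger of the two root ranks decreases each time. So at most $(2D)^{D+1}$ slots are opened in total. In particular only $O(1)$ choices of $v$ are ever excluded, and the procedure can be carried out.

\smallskip
\textbf{Covering the displaced vertices.} Let $Q$ consist of $L'$ holes, together with those vertices that were erased from non-phantom slots and not used again. Counting the vertices of the opened slots shows that exactly $|Q|$ vertices of $S$ have been used so far. Also $|Q|\le L(2D)^{D+1}$.

For each $v\in Q$, choose a different non-phantom slot $[a,a+L)$ which lies outside the collection in~\ref{F2}, has both roots outside $\cB_0$, and has no vertex of $X$ in the image of its interior. There are $M/2-o(n)$ such slots, and none of them has been opened. Choose a tuple $y\notin\cB_0$ that consists of $v$ and $k-2$ vertices from distinct unused parts. This is possible because there are $\Omega(n^{k-2})$ candidates, $k\ge3$ and $|\cB_0|=o(n)$. Erase the interior of the slot, map $x_{a+3m_1}$ to $y$, and complete the slot by two applications of Claim~\ref{cl:join}, again with unused parts.

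Let $\psi$ be the resulting map. In this last stage we erased $r=L'|Q|\le b$ vertices, all outside $X$; these are $w_1,\dots,w_r$. In total we used $|Q|+(L'-1)|Q|=r$ vertices from distinct parts; these are $u_1,\dots,u_r$. At most $b$ slots were changed, and $\psi$ is injective on $I_{B+1}\setminus\Phi_{i+1}$ by construction. Finally, every vertex of $R$ either kept its place or now lies in the interior of a changed slot. Adding the changed slots to the collection therefore gives~\ref{F2} for $i+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{RCH} P.~Allen, J.~B\"ottcher, J.~Corsten, E.~Davies, M.~Jenssen, P.~Morris, B.~Roberts and J.~Skokan, \emph{A robust Corr\'adi--Hajnal theorem}, Random Structures Algorithms \textbf{65} (2024), 61--130.

\bibitem{ABET} P.~Allen, J.~B\"ottcher, J.~Ehrenm\"uller and A.~Taraz, \emph{The bandwidth theorem in sparse graphs}, Adv. Comb. (2020).

\bibitem{APP} P.~Allen, O.~Parczyk and V.~Pfenninger, \emph{Resilience for tight Hamiltonicity}, arXiv:2105.04513.

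\bibitem{AKLMS} J.~D. Alvarado, Y.~Kohayakawa, R.~Lang, G.~O. Mota and H.~Stagni, \emph{Resilience for loose Hamilton cycles}, arXiv:2309.14197.

\bibitem{BCS} J.~Balogh, B.~Csaba and W.~Samotij, \emph{Local resilience of almost spanning trees in random graphs}, Random Structures Algorithms \textbf{38} (2011), 121--139.

\bibitem{CK} B.~Cuckler and J.~Kahn, \emph{Hamiltonian cycles in Dirac graphs}, Combinatorica \textbf{29} (2009), 299--326.

\bibitem{Dirac} G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{FH} A.~Ferber and L.~Hirschfeld, \emph{Co-degrees resilience for perfect matchings in random hypergraphs}, Electron. J. Combin. \textbf{27} (2020).

\bibitem{FK} A.~Ferber and M.~Kwan, \emph{Dirac-type theorems in random hypergraphs}, J. Combin. Theory Ser. B \textbf{155} (2022), 318--357.

\bibitem{Freed} D.~A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975), 100--118.

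\bibitem{GGJKO} S.~Glock, S.~Gould, F.~Joos, D.~K\"uhn and D.~Osthus, \emph{Counting Hamilton cycles in Dirac hypergraphs}, Combin. Probab. Comput. \textbf{30} (2021), 631--653.

\bibitem{JKV} A.~Johansson, J.~Kahn and V.~Vu, \emph{Factors in random graphs}, Random Structures Algorithms \textbf{33} (2008), 1--28.

\bibitem{KO} T.~Kaufman and I.~Oppenheim, \emph{High order random walks: beyond spectral gap}, Combinatorica \textbf{40} (2020), 245--281.

\bibitem{KSS} J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi, \emph{Proof of a packing conjecture of Bollob\'as}, Combin. Probab. Comput. \textbf{4} (1995), 241--255.

\bibitem{LS} C.~Lee and B.~Sudakov, \emph{Dirac's theorem for random graphs}, Random Structures Algorithms \textbf{41} (2012), 293--305.

\bibitem{Mont} R.~Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

\bibitem{PP} O.~Parczyk and Y.~Person, \emph{Spanning structures and universality in sparse hypergraphs}, Random Structures Algorithms \textbf{49} (2016), 819--844.

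\bibitem{PSS} M.~Pavez-Sign\'e, N.~Sanhueza-Matamala and M.~Stein, \emph{Dirac-type conditions for spanning bounded-degree hypertrees}, J. Combin. Theory Ser. B \textbf{165} (2024), 97--141.

\bibitem{PT} K.~Petrova and M.~Truji\'c, \emph{Transference for loose Hamilton cycles in random $3$-uniform hypergraphs}, arXiv:2205.11421.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{An approximate Dirac-type theorem for $k$-uniform hypergraphs}, Combinatorica \textbf{28} (2008), 229--260.

\bibitem{SV} B.~Sudakov and V.~H. Vu, \emph{Local resilience of graphs}, Random Structures Algorithms \textbf{33} (2008), 409--433.

\bibitem{Tropp} J.~A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\end{thebibliography}

\end{document}
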